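\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mor}[1]{\|#1\|_{M^{p,\lambda}}}
\newcommand{\tri}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|_{p,\lambda}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rearrangements and symmetries for Morrey norms]{The rearrangements of functions with gradient in the Morrey space, and the optimal exponent under any symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Morrey spaces, optimal embeddings, rearrangements, compact groups}
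\subjclass[2020]{46E35, 46E30, 42B35}

\begin{abstract}
Let $u$ vanish outside the unit ball of $\R^n$ and have gradient in the Morrey space $M^{p,\lambda}$. For $1<p<\lambda<n$, Adams proved that $u\in L^{p_1}$ with $p_1=\lambda p/(\lambda-p)$, and Cabr\'e and Charro gave counterexamples for each larger exponent. We determine, for $1\le p<\lambda<n$, the exact set of decreasing rearrangements of such functions, together with the least Morrey norm of the gradient for a given rearrangement, up to constants. The condition is that the dyadic $p$-energies of the rearrangement, computed in dimension $\lambda$, belong to $\ell^{p_1/p}$. Each profile with this property is realized by a function which has at most one singular point and which is controlled even in the stronger ``triple norm''. In particular, $L^{p_1}$ is the smallest rearrangement invariant target for both norms. We also find the exact range of Lebesgue exponents, endpoints included, among functions invariant under an arbitrary closed subgroup of $O(n)$.
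\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to answer the following question:
{\it Which distribution functions occur among the functions that vanish outside the unit ball $B_1\subset\R^n$ and have gradient in the Morrey space $M^{p,\lambda}$?}
The answer decides every embedding of this class into a Lebesgue, Lorentz, or Orlicz space. One reason to care about such embeddings is that Morrey bounds for the gradient are the basic estimates in the regularity theory of stable solutions to semilinear elliptic equations~\cite{CFRS}.

Let us set up the problem. Throughout the paper
\[
1\le p<\lambda<n\qquad\text{and}\qquad p_1:=\frac{\lambda p}{\lambda-p},
\]
so that $p/p_1=1-p/\lambda$. Functions $u\in W^{1,p}_0(B_1)$ are extended by zero to $\R^n$. The Morrey norm and the ``triple norm'' of their gradient are given by
\[
\mor{\nabla u}^p:=\sup_{y,\,r>0}r^{\lambda-n}\int_{B_r(y)}|\nabla u|^p\,dx,
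\qquad
\tri{\nabla u}^p:=\sup_{y}\int_{\R^n}|\nabla u|^p\,|x-y|^{\lambda-n}\,dx .
\]
It makes no difference whether $y$ runs over $\overline B_1$ or over $\R^n$, since projecting $y$ onto $\overline B_1$ does not increase its distance to any point of $B_1$. We have $\|\nabla u\|_{L^p}\le\mor{\nabla u}\le\tri{\nabla u}$. Hence the first of the inequalities
\begin{align}
\|u\|_{L^q(B_1)}&\le C\,\mor{\nabla u},\label{ineq.M}\\
\|u\|_{L^q(B_1)}&\le C\,\tri{\nabla u}\label{ineq.T}
\end{align}
implies the second. Their range of validity is known.

\begin{theorem}[Adams \cite{Adams}; Cabr\'e and Charro {\cite[Theorem 1.3]{CC}}]\label{thm.known}
Let $p>1$. Inequalities \eqref{ineq.M} and \eqref{ineq.T} hold for $q\le p_1$. For each $q>p_1$ there is a function $u\notin L^q(B_1)$, vanishing outside $B_1$, with $\tri{\nabla u}<\infty$.
\end{theorem}

The first assertion is due to Adams. The functions of Cabr\'e and Charro in the second one depend on $q$ and blow up on a set of dimension $n-\lambda$, which is of Cantor type if $\lambda\notin\mathbb Z$. They asked whether simpler examples exist.

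For the Morrey norm, the sharpness of $p_1$ has also been studied in the theory of function spaces. Olsen \cite{Olsen} showed that Adams' theorem on Riesz potentials is optimal within the Morrey scale; see also \cite{SST} and \cite[Section 3]{HMS1}, and \cite{AL} for Morrey--Besov conditions. The work closest to our question is that of Haroske, Moura, Schneider, and Skrzypczak \cite{HMSS} (see also \cite{HT}) on growth envelopes of smoothness Morrey spaces on bounded domains. It concerns the largest value that the rearrangement of a function of norm one can take at a given point, and a finer index related to Lorentz targets. All these results deal with the size of the rearrangement. We are not aware of an earlier description of the rearrangements themselves.

To state ours, let $\omega:=|B_1|$ and let $u^*(s):=\inf\{t\ge0:|\{|u|>t\}|\le s\}$ be the decreasing rearrangement of $u$. By a \emph{profile} we mean a non-increasing function $f$ on $(0,\omega]$, absolutely continuous on compact subintervals, with $f(\omega)=0$. For $k\ge0$ we set $s_k:=2^{-k}\omega$, $I_k:=[s_{k+1},s_k]$, and
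\begin{equation}\label{def.bracket}
e_k(f):=\int_{I_k}\big|s^{1-\frac1\lambda}f'(s)\big|^p\,ds,
\qquad
[f]:=\Big(\sum_{k=0}^\infty e_k(f)^{p_1/p}\Big)^{1/p_1}.
\end{equation}
Our main result says that a function is one of the rearrangements in question if and only if it is a profile with $[f]<\infty$.

\begin{theorem}\label{thm.main}
Let $1\le p<\lambda<n$. The following holds with constants $C$ depending only on $n$, $p$, and $\lambda$.
\begin{enumerate}
\item[(a)] If $u\in W^{1,p}_0(B_1)$ and $\mor{\nabla u}<\infty$, then $u^*$ is a profile and
\begin{equation}\label{eq.main.a}
C^{-1}\int_{B_1}|u|^{p_1}\,dx\le[u^*]^{p_1}\le C\,\mor{\nabla u}^{p_1-p}\int_{B_1}|\nabla u|^p\,dx .
\end{equation}
\item[(b)] For every profile $f$ with $[f]<\infty$ there is a non-negative $u\in W^{1,p}_0(B_1)$, continuous in $\R^n\setminus\{0\}$, such that
\[
u^*=f\qquad\text{and}\qquad\tri{\nabla u}\le C\,[f].
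\]
\end{enumerate}
Consequently, for every profile $f$,
\[
C^{-1}[f]\le\inf_{u^*=f}\mor{\nabla u}\le\inf_{u^*=f}\tri{\nabla u}\le C\,[f],
\]
where the infima are taken over $u\in W^{1,p}_0(B_1)$.
\end{theorem}

It follows that $L^{p_1}$ cannot be improved in any rearrangement invariant sense. We call a vector space $X$ of measurable functions on $B_1$ \emph{rearrangement invariant} if $h_1\in X$ and $h_2^*\le h_1^*$ imply $h_2\in X$. No norm is required.

\begin{corollary}\label{cor.hull}
For every $h\in L^{p_1}(B_1)$ there is $u\in W^{1,p}_0(B_1)$ with
\[
u^*\ge h^*\ \text{ in }(0,\omega/2]\qquad\text{and}\qquad\tri{\nabla u}\le C\,\|h\|_{L^{p_1}(B_1)} .
\]
A rearrangement invariant space $X$ contains all $u\in W^{1,p}_0(B_1)$ with $\tri{\nabla u}<\infty$ if and only if $L^{p_1}(B_1)\subset X$. The same is true for the Morrey norm.
\end{corollary}

\begin{remark}
The profile
\[
f(s)=\int_s^\omega\frac{t^{-1-1/p_1}}{1+\log(\omega/t)}\,dt
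\]
has $e_k(f)\le C(k+1)^{-p}$, and thus $[f]<\infty$. It lies in no $L^q$ with $q>p_1$. Hence Theorem \ref{thm.main}(b) gives one function, with one singular point, that is a counterexample to \eqref{ineq.M} and \eqref{ineq.T} for all $q>p_1$ at once. The construction uses no fractal and does not distinguish integer values of $\lambda$. We offer it as an answer to the question in \cite{CC} about simpler examples.
\end{remark}

\begin{remark}
When $\lambda$ is an integer, $e_k(f)$ is a constant multiple of the $p$-energy, on a dyadic shell, of the radially decreasing function in $\R^\lambda$ with rearrangement $f$. By the P\'olya--Szeg\H o inequality, the rearrangements of $W^{1,p}_0$ functions in a ball of $\R^\lambda$ of measure $\omega$ are therefore the profiles with $(e_k)\in\ell^1$. It was observed in \cite{CC} that $p_1$ is the Sobolev exponent in dimension $\lambda$. Theorem \ref{thm.main} shows how far this analogy goes: the energies are the same, but $\ell^1$ must be replaced by $\ell^{p_1/p}$. In particular, the Lorentz refinement $L^{p_1,p}$ of the Sobolev inequality fails for both norms.
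\end{remark}

Here is the idea behind part (b). A bump of radius $r$ and height $r^{1-\lambda/p}$ has triple norm of order one, while its energy is only $r^{n-\lambda}$. If $N$ such bumps are spread over a grid of unit size, the integral in the triple norm sees the nearest bump, plus the total energy $Nr^{n-\lambda}$ of the others. Since $\lambda>1$, a grid inside a hyperplane is enough for this. We use one grid for each dyadic value $2^{-k}$ of the measure, and put different grids in different hyperplanes. Then only the energies add up, and they are essentially the numbers $e_k^{p_1/p}$. To obtain $u^*=f$ exactly, we first build an envelope of cones and then relabel its level sets.

Splitting level sets into small, well separated pieces is a familiar device for Morrey spaces. In particular, it is used in \cite[Section 2]{HMS2} to find equimeasurable copies of simple functions in generalized Morrey spaces on $\R^n$; there no derivatives are involved. As for part (a), the inequality between the two outer terms of \eqref{eq.main.a} is known. It comes out of Adams' proof if $p>1$, and for $p\ge1$ it follows from the improved Sobolev inequality of Ledoux \cite{Ledoux}; see also \cite{VS}. What we add is the middle term. We estimate it by combining Maz'ya's truncation method with a Calder\'on--Zygmund decomposition of the level sets.

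Symmetry can raise the exponent. By \cite[Theorem 1.5]{CC}, among radial functions \eqref{ineq.M} holds precisely for $q<np/(\lambda-p)$, and \eqref{ineq.T} precisely for $q\le np/(\lambda-p)$. Our second theorem contains this range and the one in Theorem \ref{thm.known} as its two extreme cases. Given a closed subgroup $G$ of $O(n)$, we collect its small orbits in
\[
\Sigma:=\{x\in\R^n:\ \dim(Gx)\le n-\lambda\},\qquad\text{and we set}\quad\kappa:=n-\dim\Sigma .
\]
The set $\Sigma$ is a real algebraic cone containing the origin. If $\Sigma\ne\R^n$, we denote by $\ell$ the largest codimension of an orbit not contained in $\Sigma$. Thus $1\le\ell<\lambda$.

\begin{theorem}\label{thm.sym}
Let $1\le p<\lambda<n$ and $1\le q<\infty$, and let $G$ be a closed subgroup of $O(n)$. Consider \eqref{ineq.M} and \eqref{ineq.T} for $G$-invariant functions $u\in W^{1,p}_0(B_1)$, with $C$ independent of $u$.
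\begin{enumerate}
\item[(a)] If $\kappa\le\lambda$, each of the two inequalities holds if and only if $q\le p_1$.
\item[(b)] If $\kappa>\lambda$, then \eqref{ineq.M} holds if and only if
\[
q<\frac{\kappa p}{\lambda-p}\qquad\text{and}\qquad(\ell-p)\,q\le\ell p,
\]
while \eqref{ineq.T} holds if and only if
\[
q\le\frac{\kappa p}{\lambda-p}\qquad\text{and}\qquad(\ell-p)\,q\le\ell p .
\]
\end{enumerate}
\end{theorem}

The trivial group has $\kappa=0$, and $O(n)$ has $\kappa=n$ and $\ell=1$. An example in between is $G=O(m)\times O(m)$ acting on $\R^{2m}$, with $m\ge3$. Here $\kappa=0$ for $\lambda\le2$, $(\kappa,\ell)=(m,2)$ for $2<\lambda\le m+1$, and $(\kappa,\ell)=(2m,m+1)$ for $\lambda>m+1$. Thus double radial symmetry improves on $p_1$ exactly when $2<\lambda<m$ or $\lambda>m+1$.

The gain in the usual Sobolev inequality produced by orbits of positive dimension is due, for general compact groups, to Hebey and Vaugon \cite{HV}. Weighted versions were given by Ivanov and Nazarov \cite{IN}. Lemma \ref{lem.local} below is a scale invariant form of their reduction of dimension. For radial functions in smoothness spaces of Morrey type, see also \cite{YSY}.

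The plan is the following. Section \ref{sec.triple} contains the bounds for the triple norm needed later. Theorem \ref{thm.sym} is proved in Section \ref{sec.sym}. Sections \ref{sec.a} and \ref{sec.b} do not depend on Section \ref{sec.sym}. They establish parts (a) and (b) of Theorem \ref{thm.main}, respectively, and the latter includes the proof of Corollary \ref{cor.hull}.

\medskip

\noindent{\bf Notation.}
We write $B_r(x)$ for open balls in $\R^n$, and omit the center when it is the origin. The letters $c$ and $C$ stand for positive constants whose value may vary. In Sections \ref{sec.a} and \ref{sec.b} they depend only on $n$, $p$, and $\lambda$. In Sections \ref{sec.triple} and \ref{sec.sym} they may also depend on the other exponents, and on the group or the regular set under consideration. Finally, $t_+=\max\{t,0\}$, and $\chi_E$ is the characteristic function of $E$.

\section{On the ``triple'' norm of functions concentrated near a set}\label{sec.triple}

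All our upper bounds for the triple norm come from the following standard computation.

\begin{lemma}\label{lem.pot}
Let $\beta\ge0$, $0<r\le R$, and $y\in\R^n$. Let $\mu$ be a measure such that $\mu(B_\rho(y))\le A\min\{\rho,R\}^\beta$ for all $\rho\ge r$. Then
\[
\int_{\{|x-y|\ge r\}}|x-y|^{\lambda-n}\,d\mu(x)\le CA
\begin{cases}
R^{\beta-n+\lambda}&\text{if }\beta>n-\lambda,\\
1+\log(R/r)&\text{if }\beta=n-\lambda,\\
r^{\beta-n+\lambda}&\text{if }\beta<n-\lambda,
\end{cases}
\]
where $C$ depends only on $n$, $\lambda$, and $\beta$.
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral is at most
\[
(n-\lambda)A\int_r^\infty\min\{\rho,R\}^\beta\rho^{\lambda-n-1}\,d\rho.\qedhere
\]
\end{proof}

Since $\lambda>1$, the value $\beta=n-1$ falls in the first case. We record two consequences. Applying the lemma to the surface measure of each sphere centered at the origin, and letting $r\to0$, we get
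\begin{equation}\label{eq.radial}
\sup_y\int_{\R^n}h(|x|)\,|x-y|^{\lambda-n}\,dx\le C\int_0^\infty h(\rho)\,\rho^{\lambda-1}\,d\rho
\end{equation}
for all measurable $h\ge0$. Next, let $Z$ be a translate of the grid $\{d,2d,\dots,Md\}^{n-1}\times\{0\}$ and let $R=Md$. Its counting measure satisfies the hypothesis with $r=d/2$ and $A=Cd^{1-n}$. Therefore, for every $y\in\R^n$,
\begin{equation}\label{eq.grid}
\sum_{z\in Z,\ |z-y|\ge d/2}|z-y|^{\lambda-n}\le C\,M^{n-1}R^{\lambda-n}.
\end{equation}

A non-empty compact set $F$ is called \emph{$\beta$-regular} if it carries a measure $\mu$ with $c\rho^\beta\le\mu(B_\rho(z))\le C\rho^\beta$ for all $z\in F$ and $0<\rho\le1$. Following the idea of \cite{CC}, we test the inequalities with functions of the distance to such a set.

\begin{lemma}\label{lem.test}
Let $F\subset B_{1/2}$ be $\beta$-regular, with $0\le\beta<n$. Consider the Lipschitz functions of $\dist(\cdot,F)$ that vanish where $\dist(\cdot,F)\ge1/4$.
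\begin{enumerate}
\item[(a)] If \eqref{ineq.T} holds for these functions, then $\big(\min\{\lambda,n-\beta\}-p\big)\,q\le(n-\beta)\,p$.
\item[(b)] If $\beta<n-\lambda$ and $q=(n-\beta)p/(\lambda-p)$, then \eqref{ineq.M} fails for these functions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_r:=\{\dist(\cdot,F)<r\}$ for $0<r\le1/4$. By regularity, a maximal $r$-separated subset of $F$ has at least $cr^{-\beta}$ points, and at most $C(\min\{\rho,1\}/r)^\beta$ of them lie in any ball of radius $3\rho$ with $\rho\ge r$. Hence
\begin{equation}\label{eq.tube}
|F_r|\ge c\,r^{n-\beta},\qquad|F_r\cap B_\rho(y)|\le C\,r^{n-\beta}\min\{\rho,1\}^\beta\quad\text{for }\rho\ge r,\ y\in\R^n.
\end{equation}

Let $w_r:=(1-\dist(\cdot,F)/r)_+$. Since $w_r\ge1/2$ in $F_{r/2}$, we have $\|w_r\|_{L^q}\ge c\,r^{(n-\beta)/q}$. On the other hand, $|\nabla w_r|\le r^{-1}\chi_{F_r}$. We use $\int_{B_r(y)}|x-y|^{\lambda-n}dx=Cr^\lambda$ and, outside $B_r(y)$, Lemma \ref{lem.pot} for the Lebesgue measure on $F_r$. In all three cases this gives
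\[
\tri{\nabla w_r}^p\le C\,r^{\min\{\lambda,n-\beta\}-p}\,|\log r| .
\]
Letting $r\to0$ in \eqref{ineq.T} proves (a).

For (b), let $\alpha:=(\lambda-p)/p$ and $U_\varepsilon:=\big(\max\{\dist(\cdot,F),\varepsilon\}^{-\alpha}-4^\alpha\big)_+$. Then $|\nabla U_\varepsilon|^p\le C\dist(\cdot,F)^{-\lambda}\chi_{F_{1/4}}$. We treat separately the points at distance at least $\rho/2$ from $F$, and apply \eqref{eq.tube} to dyadic layers of the rest. Since $n-\beta>\lambda$, we find
\[
\int_{B_\rho(y)}|\nabla U_\varepsilon|^p\,dx\le C\rho^{n-\lambda}+C\rho^\beta\sum_{j\ge2,\ 2^{-j}\le\rho}2^{-j(n-\beta-\lambda)}\le C\rho^{n-\lambda}
\]
uniformly in $\varepsilon$. As $\varepsilon\downarrow0$, $U_\varepsilon$ increases to a function $U$ with $|\{U>t\}|\ge c\,t^{-(n-\beta)/\alpha}=c\,t^{-q}$ for large $t$. Thus $\|U_\varepsilon\|_{L^q}\to\infty$.
\end{proof}

\section{The symmetric case: Proof of Theorem \ref{thm.sym}}\label{sec.sym}

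Let $\g$ be the Lie algebra of $G$, a space of skew-symmetric matrices that we endow with the Hilbert--Schmidt norm. The tangent space to $Gx$ at $x$ is $\g x$. For an integer $d\ge1$, let
\[
\tau^G_d(x):=\max_{W\subset\g,\ \dim W=d}\ \ \min_{X\in W,\ |X|=1}|Xx|
\]
be the $d$-th singular value of the map $X\mapsto Xx$, with $\tau^G_d:=0$ if $d>\dim\g$. This function is continuous, $G$-invariant, and homogeneous of degree one. It vanishes exactly where $\dim\g x<d$. The first lemma says that it does so at a linear rate.

\begin{lemma}\label{lem.sing}
Let $V\subset\R^n$ be a $G$-invariant subspace, $d\ge1$, and $S:=\{x\in V:\dim\g x<d\}$. Then $\dist(x,S)\le C\,\tau^G_d(x)$ for all $x\in V$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, for all closed subgroups and all $d$ simultaneously. Let $V_0:=\{x\in V:\g x=\{0\}\}$. If $V_0=V$, then $S=V$ and there is nothing to prove. Otherwise, note that both sides of the inequality are homogeneous of degree one and invariant under translations by $V_0$. By compactness, it suffices to prove it in a neighborhood of each unit vector $x_0\in V\cap V_0^\perp$.

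Let $d_0:=\dim\g x_0\ge1$. If $d_0\ge d$, then $\tau^G_d$ is bounded below near $x_0$ and we are done. Assume $d_0<d$. Let $H$ be the isotropy group of $x_0$, with Lie algebra $\mathfrak h$, and let $\mathfrak m$ be the orthogonal complement of $\mathfrak h$ in $\g$. Then $\dim\mathfrak m=d_0$, and $|Xx_0|\ge c_0|X|$ on $\mathfrak m$ for some $c_0>0$. The subspace $N:=V\cap(\g x_0)^\perp$ is $H$-invariant and $\dim N<\dim V$. The map $G\times N\ni(g,z)\mapsto g(x_0+z)\in V$ is a submersion at $(\mathrm{Id},0)$. By $G$-invariance, we may thus assume that $x=x_0+z$ with $z\in N$ and $|z|\le c_0/4$. Set $\tau:=\tau^H_{d-d_0}(z)$, and note that $\tau\le|z|\le c_0/4$.

For $z'\in N$ we have $\dim\g(x_0+z')\le d_0+\dim\mathfrak hz'$. Hence $x_0+z'\in S$ whenever $\dim\mathfrak hz'<d-d_0$. The induction hypothesis for $H$, $N$, and $d-d_0$ then gives $\dist(x,S)\le C\tau$.

It remains to check that $\tau^G_d(x)\ge\tau/2$, and we may assume $\tau>0$. Take $W\subset\mathfrak h$ of dimension $d-d_0$ with $|Yz|\ge\tau|Y|$ on $W$. For $X\in\mathfrak m$ and $Y\in W$ we have $(X+Y)x=Xx_0+Yz+Xz$, where $Xx_0$ is orthogonal to $Yz\in N$. Therefore
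\[
|(X+Y)x|\ge\tfrac12\big(c_0|X|+\tau|Y|\big)-\tfrac{c_0}4|X|\ge\tfrac\tau2\,|X+Y| .
\]
Since $\mathfrak m\oplus W$ has dimension $d$, the proof is finished.
\end{proof}

As a consequence, at the scale of the distance to $\Sigma$, invariant functions behave like functions of $\ell$ variables.

\begin{lemma}\label{lem.local}
Assume $\Sigma\ne\R^n$, $1\le q<\infty$, and $(\ell-p)q\le\ell p$. There are $\eta\in(0,1/2)$ and $C$ such that, for every $G$-invariant $u\in W^{1,p}(\R^n)$, every $x\notin\Sigma$, and $\rho:=\dist(x,\Sigma)$,
\[
\Big(\rho^{-n}\int_{B_{\eta\rho}(x)}|u|^q\Big)^{p/q}\le C\rho^{-n}\int_{B_{\rho/2}(x)}\big(\rho^p|\nabla u|^p+|u|^p\big).
\]
\end{lemma}

\begin{proof}
Let $d:=n-\ell$, so that $\Sigma=\{y:\dim\g y<d\}$. Lemma \ref{lem.sing} gives $\tau^G_d(x)\ge c\rho$. By the singular value decomposition, there are $Y_1,\dots,Y_d\in\g$ and orthonormal vectors $\xi_1,\dots,\xi_d$ with $Y_ix=\rho\,\xi_i$ and $|Y_i|\le C$. We identify $\{\xi_1,\dots,\xi_d\}^\perp$ with $\R^\ell$. For $t\in\R^d$ and $z\in\R^\ell$, put $Y(t):=\sum_it_iY_i$ and
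\[
\Phi(t,z):=\frac{e^{Y(t)}(x+\rho z)-x}{\rho}=\int_0^1e^{sY(t)}\Big(\sum_{i=1}^dt_i\xi_i\Big)\,ds+e^{Y(t)}z .
\]
The last expression shows that $\Phi(0)=0$, that $D\Phi(0)$ is an isometry, and that $D^2\Phi$ is bounded in the unit ball independently of $x$. Hence there are $\theta,\eta>0$, independent of $x$, such that $\Phi$ is a $2$-bi-Lipschitz diffeomorphism from $P:=\{|t|<\theta\}\times\{|z|<\theta\}$ onto its image, and $B_\eta\subset\Phi(P)\subset B_{1/2}$.

We take a representative of $u$ which is invariant at every point, for instance the upper limit of its averages over small balls. The function $u(x+\rho\Phi(t,z))=u(x+\rho z)$ belongs to $W^{1,p}(P)$ and does not depend on $t$. Our assumption on $q$ is the one under which $W^{1,p}$ embeds into $L^q$ on the ball $\{|z|<\theta\}\subset\R^\ell$. We apply this embedding and change variables back through $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sym}]
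The inequalities hold for $q\le p_1$ without any symmetry, by Theorem \ref{thm.main}(a). The rest of the argument has four parts. Part 1 shows that all the conditions on $q$ are necessary. In Part 2 we reduce the sufficiency in (b) to the bound of a series. This bound is proved in Part 3 for the Morrey norm and in Part 4 for the triple norm. We write $\sigma:=\dim\Sigma=n-\kappa$.

\medskip

\noindent{\it Part 1.}\quad We use two classical facts on orthogonal actions of compact groups; see \cite[Chapters IV and VI]{Bredon}. First, there are finitely many conjugacy classes of isotropy groups. Second, by the slice theorem, the points whose isotropy group is conjugate to a given $H$ form a smooth submanifold. In it, each orbit has an invariant neighborhood equivariantly diffeomorphic to $G/H\times\R^j$ for some $j\ge0$, with $G$ acting trivially on $\R^j$.

Thus $\Sigma$ is a countable union of such neighborhoods, and one of them has dimension $\sigma$. For this one, $d_0:=\dim G/H\le n-\lambda$ and $j=\sigma-d_0$. Given $\beta\in[d_0,\sigma]$, choose a $(\beta-d_0)$-regular set $K\subset\R^j$: a point, a cube, or a product of $j$ copies of a self-similar Cantor set. The image of $G/H\times K$ in $\R^n$ is $G$-invariant. It is $\beta$-regular, because a smooth embedding is bi-Lipschitz on compact sets. After a dilation it lies in $B_{1/2}$. Functions of the distance to this set are $G$-invariant, and so Lemma \ref{lem.test} can be used.

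If $\kappa\le\lambda$, we may take $\beta=n-\lambda$, and we find that \eqref{ineq.T} forces $q\le p_1$. If $\kappa>\lambda$, we take $\beta=\sigma<n-\lambda$. Then \eqref{ineq.T} forces $q\le\kappa p/(\lambda-p)$, and \eqref{ineq.M} fails in the case of equality. Finally, an orbit of codimension $\ell$ in $B_{1/2}$ is $(n-\ell)$-regular. Since $\ell<\lambda$, Lemma \ref{lem.test}(a) shows that \eqref{ineq.T} forces $(\ell-p)q\le\ell p$. As \eqref{ineq.M} implies \eqref{ineq.T}, all the conditions are necessary.

\medskip

\noindent{\it Part 2.}\quad From now on we assume
\[
\kappa>\lambda,\qquad(\ell-p)q\le\ell p,\qquad\gamma:=\kappa-\frac{\lambda-p}{p}\,q\ge0 .
\]
The exponent $q=p$ satisfies these conditions with $\gamma>0$, so we may suppose $q\ge p$.

There is a finite measure $\nu$ on $\R^n$ such that
\begin{equation}\label{eq.nu}
\nu(B_r(y))\ge r^\sigma\qquad\text{for all }y\in\Sigma\cap\overline B_2\text{ and }0<r\le1.
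\end{equation}
Indeed, the uniformization theorem \cite[Theorem 0.1]{BM} states that a closed subanalytic set, and in particular a real algebraic set, is the image of a real analytic manifold of the same dimension under a proper real analytic map. Hence $\Sigma\cap\overline B_2$ is covered by the images of finitely many Lipschitz maps $[0,1]^\sigma\to\R^n$. A large multiple of the sum of the push-forwards of Lebesgue measure satisfies \eqref{eq.nu}. (If $\sigma=0$, then $\Sigma=\{0\}$ and $\nu$ is a Dirac mass.)

By Vitali's covering lemma, there are points $x_i\in B_1\setminus\Sigma$, with $\rho_i:=\dist(x_i,\Sigma)<1$, such that the balls $B_{\eta\rho_i/5}(x_i)$ are disjoint and the balls $B_{\eta\rho_i}(x_i)$ cover $B_1\setminus\Sigma$. The distance to $\Sigma$ is comparable to $\rho_i$ in $B^i:=B_{\rho_i/2}(x_i)$. Comparing volumes, we see that the balls $B^i$ have bounded overlap. Choose $y_i\in\Sigma\cap\overline B_2$ with $|x_i-y_i|=\rho_i$, and set
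\[
\varepsilon_i:=\rho_i^{\lambda-n}\int_{B^i}\big(|\nabla u|^p+\rho_i^{-p}|u|^p\big)\,dx .
\]
Since $|\Sigma|=0$, Lemma \ref{lem.local} yields
\begin{equation}\label{eq.series}
\int_{B_1}|u|^q\,dx\le C\sum_i\rho_i^n\big(\rho_i^{p-\lambda}\varepsilon_i\big)^{q/p}=C\sum_i\rho_i^{\sigma+\gamma}\,\varepsilon_i^{q/p}.
\end{equation}

We also have
\begin{equation}\label{eq.eps}
\varepsilon_i\le C\,\mor{\nabla u}^p .
\end{equation}
To see this, let $A:=\mor{\nabla u}$ and let $\bar u_r$ be the average of $u$ in $B_r(x_i)$. Poincar\'e's inequality gives $|\bar u_{2r}-\bar u_r|\le CAr^{1-\lambda/p}$. Since $\lambda>p$ and $\bar u_r\to0$ as $r\to\infty$, it follows that $|\bar u_r|\le CAr^{1-\lambda/p}$. A second use of Poincar\'e's inequality gives $\int_{B_r(x_i)}|u|^p\le CA^pr^{n-\lambda+p}$, and \eqref{eq.eps} follows.

\medskip

\noindent{\it Part 3.}\quad Assume $\gamma>0$. Fix $j\ge0$ and consider the indices $i$ with $2^{-j-1}<\rho_i\le2^{-j}$. The corresponding points $x_i$ are $c2^{-j}$-separated, and thus the balls $B_{\rho_i}(y_i)\subset B_{2\rho_i}(x_i)$ have bounded overlap. By \eqref{eq.nu}, there are at most $C2^{j\sigma}$ such indices. Therefore $\sum_i\rho_i^{\sigma+\gamma}<\infty$, and \eqref{ineq.M} follows from \eqref{eq.series} and \eqref{eq.eps}.

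\medskip

\noindent{\it Part 4.}\quad To prove \eqref{ineq.T} for $\gamma\ge0$, by \eqref{eq.series} and \eqref{eq.eps} it is enough to show that
\begin{equation}\label{eq.packing}
\sum_i\rho_i^\sigma\,\varepsilon_i\le C\,\tri{\nabla u}^p .
\end{equation}
Fix $y\in\R^n$. Hardy's inequality
\[
\int_0^\infty|\phi|^p\,r^{\lambda-p-1}\,dr\le\Big(\frac p{\lambda-p}\Big)^p\int_0^\infty|\phi'|^p\,r^{\lambda-1}\,dr
\]
holds for locally absolutely continuous functions $\phi$ on $(0,\infty)$ vanishing for large $r$. We may apply it to $u$ on almost every ray issuing from $y$. If $y\in B_{\rho_i}(y_i)$ and $x\in B^i$, then $|x-y|\le3\rho_i$. Using the bounded overlap of the balls $B^i$, we obtain
\[
\sum_{i:\ y\in B_{\rho_i}(y_i)}\varepsilon_i\le C\int_{\R^n}\Big(|\nabla u|^p+\frac{|u|^p}{|x-y|^p}\Big)|x-y|^{\lambda-n}\,dx\le C\,\tri{\nabla u}^p .
\]
Integrating in $y$ with respect to $\nu$ and using \eqref{eq.nu}, we arrive at \eqref{eq.packing}.
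\end{proof}

\section{The rearrangement estimate: Proof of Theorem \ref{thm.main}(a)}\label{sec.a}

The P\'olya--Szeg\H o inequality applies the isoperimetric inequality to a whole level set. We work instead in the cubes where the level set has intermediate density. The Morrey condition limits the energy that each of these cubes can hold.

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Replacing $u$ by $|u|$, we assume $u\ge0$. Let $f:=u^*$ and $A:=\mor{\nabla u}$. Then $f(\omega)=0$ and
\begin{equation}\label{eq.levels}
|\{u>f(s)\}|\le s\le|\{u\ge f(s)\}|\qquad\text{for }0<s\le\omega.
\end{equation}

\medskip

\noindent{\it Part 1.}\quad We fix $k\ge0$ and estimate $f'$ in $I_k$. Let $E:=\{u>f(s_k)\}$, and let $\mathcal Q$ be the family of maximal dyadic cubes $Q\subset\R^n$ such that $|E\cap Q|>2^{-n-1}|Q|$. These cubes are disjoint and cover $E$ up to a null set. By maximality and by \eqref{eq.levels},
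\begin{equation}\label{eq.CZ}
|E\cap Q|\le\tfrac12|Q|\quad\text{for }Q\in\mathcal Q,\qquad\sum_{Q\in\mathcal Q}|Q|\le2^{n+1}s_k .
\end{equation}
Let $l_Q$ be the side length of $Q$, and set $w:=\sum_{Q\in\mathcal Q}l_Q\,\chi_Q\,|\nabla u|\in L^p(\R^n)$.

For $a<b$ in $I_k$, define
\[
\phi:=\min\{u,f(a)\}-\min\{u,f(b)\},\qquad D(a,b):=\{f(b)<u<f(a)\}.
\]
We have $\nabla\phi=\chi_{D(a,b)}\nabla u$ almost everywhere. By \eqref{eq.levels}, $|D(a,b)|\le b-a$, and $\phi=f(a)-f(b)$ on a set of measure at least $a\ge s_k/2$. The function $\phi\ge0$ vanishes outside $E$, and hence on at least half of each $Q\in\mathcal Q$. Poincar\'e's inequality then gives $\int_Q\phi\le Cl_Q\int_Q|\nabla\phi|$. Adding over $\mathcal Q$,
\begin{equation}\label{eq.increment}
s_k\big(f(a)-f(b)\big)\le C\int_{D(a,b)}w\,dx .
\end{equation}
Non-overlapping intervals $[a,b]$ give disjoint sets $D(a,b)$, whose total measure is at most the total length of the intervals. Thus \eqref{eq.increment} shows that $f$ is absolutely continuous in $I_k$. Since $k$ is arbitrary, $f$ is a profile.

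By \eqref{eq.increment} and H\"older's inequality,
\[
s_k^p\,(b-a)\Big(\frac{f(a)-f(b)}{b-a}\Big)^p\le C\int_{D(a,b)}w^p\,dx .
\]
We add this over the partition of $I_k$ into $2^j$ equal intervals and let $j\to\infty$. The difference quotients converge to $|f'|$ almost everywhere, and Fatou's lemma gives
\begin{equation}\label{eq.derivative}
s_k^p\int_{I_k}|f'|^p\,ds\le C\sum_{Q\in\mathcal Q}l_Q^p\,\mathcal E_Q,\qquad\text{where}\quad\mathcal E_Q:=\int_{Q\cap D_k}|\nabla u|^p\,dx
\end{equation}
and $D_k:=D(s_{k+1},s_k)$.

\medskip

\noindent{\it Part 2.}\quad The Morrey bound gives $l_Q^\lambda\,\mathcal E_Q\le CA^p|Q|$. Since $p/\lambda+p/p_1=1$, H\"older's inequality and \eqref{eq.CZ} lead to
\[
\sum_{Q\in\mathcal Q}l_Q^p\,\mathcal E_Q=\sum_{Q\in\mathcal Q}\big(l_Q^\lambda\mathcal E_Q\big)^{p/\lambda}\mathcal E_Q^{p/p_1}
\le C\,(A^ps_k)^{p/\lambda}\Big(\int_{D_k}|\nabla u|^p\,dx\Big)^{p/p_1}.
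\]
Now $e_k(f)\le s_k^{p-p/\lambda}\int_{I_k}|f'|^p$ and $pp_1/\lambda=p_1-p$. Hence \eqref{eq.derivative} yields
\[
e_k(f)^{p_1/p}\le CA^{p_1-p}\int_{D_k}|\nabla u|^p\,dx .
\]
The sets $D_k$ are disjoint. Summing in $k$ proves the second inequality in \eqref{eq.main.a}.

\medskip

\noindent{\it Part 3.}\quad H\"older's inequality gives $\int_{I_j}|f'|\le Cs_j^{-1/p_1}e_j(f)^{1/p}$. Since $f(s_0)=0$,
\[
s_k^{1/p_1}f(s_{k+1})\le C\sum_{j=0}^k2^{-(k-j)/p_1}\,e_j(f)^{1/p}.
\]
By Young's inequality for convolutions of sequences, we conclude that
\[
\int_{B_1}u^{p_1}\,dx=\int_0^\omega f^{p_1}\,ds\le\sum_{k\ge0}s_kf(s_{k+1})^{p_1}\le C\,[f]^{p_1}.\qedhere
\]
\end{proof}

\section{The construction: Proof of Theorem \ref{thm.main}(b)}\label{sec.b}

Let $f$ be a profile with $[f]<\infty$. The case $f\equiv0$ being trivial, we normalize $[f]=1$. We write $e_i=e_i(f)$. We first choose the parameters of the construction; no constant below depends on $f$.

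We replace the sequence $e_k^{p_1/p}$, whose sum is $1$, by the more regular majorant
\[
b_k:=\frac1{(k+1)^2}+\sum_{i\ge0}\frac{e_i^{p_1/p}}{(1+|i-k|)^2},\qquad k\ge0.
\]
It satisfies
\begin{equation}\label{eq.b}
b_k\ge\frac1{(k+1)^2},\qquad\sum_{k\ge0}b_k\le4,\qquad e_i\le(1+|i-k|)^2\,b_k^{p/p_1}\quad\text{for all }i,k\ge0.
\end{equation}
Let $S_k:=\sum_{j\ge k}b_j$, so that $1/(k+1)\le S_k\le4$ and $S_k\to0$. The side of the $k$-th grid will be
\[
R_k:=\frac1{4n}\Big(\frac{S_k}4\Big)^{\frac1{2(n-\lambda)}}.
\]
Then $R_k\to0$ and, since $b_k/\sqrt{S_k}\le2(\sqrt{S_k}-\sqrt{S_{k+1}})$,
\begin{equation}\label{eq.R}
\sum_{k\ge0}b_k\,R_k^{\lambda-n}\le C .
\end{equation}
The scale $r_k$ of the bumps, their number $N_k$, and the mesh $d_k$ of the grid are defined by
\[
r_k:=(2^kb_k)^{-1/\lambda},\qquad M_k:=\Big\lceil\big(b_kr_k^{\lambda-n}\big)^{\frac1{n-1}}\Big\rceil,\qquad N_k:=M_k^{n-1},\qquad d_k:=\frac{R_k}{M_k}.
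\]

The numbers $b_k$ and $R_k$ lie between $c(k+1)^{-C}$ and $C$. Consequently, and uniformly in $f$, $r_k$ decays exponentially, $b_kr_k^{\lambda-n}$ grows exponentially, and $d_k$ decays exponentially. Moreover, for large $k$,
\[
\frac{r_k}{d_k}\le C\,R_k^{-1}\,r_k^{\frac{\lambda-1}{n-1}},
\]
which also decays exponentially because $\lambda>1$. Hence there is an integer $K\ge4$, depending only on $n$ and $\lambda$, such that for all $k\ge K$ we have $b_kr_k^{\lambda-n}\ge1$ and
\begin{equation}\label{eq.sep}
4k\,r_k\le d_k\le\frac1{2k^2}.
\end{equation}
Since $b_kr_k^\lambda=2^{-k}$, for $k\ge K$ we also have
\begin{equation}\label{eq.N}
N_k\,r_k^{n-\lambda}\le2^{n-1}b_k\qquad\text{and}\qquad2^{-k}\le N_k\,r_k^n\le2^{n-1}2^{-k}.
\end{equation}

For $k\ge K$, consider the grid of $N_k$ points
\[
Z_k:=\{d_k,2d_k,\dots,M_kd_k\}^{n-1}\times\{1/k\},
\]
and let $Z:=\bigcup_{k\ge K}Z_k$. To each $z\in Z_k$ we attach a ball and a cone,
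\[
B^z:=B_{d_k/2}(z),\qquad v_z(x):=\Big(k-\frac{|x-z|}{r_k}\Big)_+ .
\]
By \eqref{eq.sep}, $v_z$ vanishes outside $B_{d_k/4}(z)$. The balls $B^z$, $z\in Z$, are pairwise disjoint. This is clear within one grid, while for $j>k$ we have $1/k-1/j\ge1/(2k^2)\ge(d_k+d_j)/2$. Since $|z|\le\sqrt n\,R_k+1/k\le1/2$ for $z\in Z_k$, and $R_k\to0$, these balls lie in $B_1$ and accumulate only at the origin.

Finally, let $v_0(x):=(1-|x|)_+$ and define
\begin{equation}\label{eq.def.u}
v:=\max\Big\{v_0,\ \max_{z\in Z}v_z\Big\},\qquad m(t):=|\{v>t\}|,\qquad u:=f\circ m\circ v .
\end{equation}
The function $v$ is finite everywhere, continuous in $\R^n\setminus\{0\}$, positive in $B_1$, and zero outside $B_1$. The two propositions below contain what we need to know about $m$ and $u$.

\begin{proposition}\label{prop.m}
The function $m$ is Lipschitz in $[0,\infty)$, $m(0)=\omega$, and
\[
c\,2^{-t}\le m(t)\le C\,2^{-t}\ \text{ for all }t\ge0,\qquad|m'(t)|\le C\,2^{-t}\ \text{ for a.e. }t\ge0 .
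\]
\end{proposition}

\begin{proposition}\label{prop.triple}
The function $u$ in \eqref{eq.def.u} belongs to $W^{1,p}_0(B_1)$, and $\tri{\nabla u}\le C$.
\end{proposition}

Granting them for the moment, we can complete the proofs of the theorem and of its corollary.

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
By Proposition \ref{prop.m}, $m$ maps $[0,\infty)$ continuously onto $(0,\omega]$. Hence $u$ is well defined, non-negative, continuous in $\R^n\setminus\{0\}$, and zero outside $B_1$. Given $s\in(0,\omega)$, let $t$ be the largest number with $m(t)=s$. Then $m(v(x))<s$ if and only if $v(x)>t$, and therefore $|\{m\circ v<s\}|=s$. In other words, $m\circ v$ sends the Lebesgue measure of $B_1$ to that of $(0,\omega]$. Thus $u$ and $f$ are equimeasurable. Since $f$ is continuous and non-increasing, $u^*=f$. The bound for the triple norm is Proposition \ref{prop.triple}.

The last assertion of the theorem follows from (a), (b), and $\|\nabla u\|_{L^p}\le\mor{\nabla u}$.
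\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.hull}]
Given $h\in L^{p_1}(B_1)$, let $\tilde f$ be affine in each $I_k$, with $\tilde f(s_0)=0$ and $\tilde f(s_k)=h^*(s_{k+1})$ for $k\ge1$. This is a profile, and $\tilde f\ge h^*$ in $(0,\omega/2]$. In $I_k$ we have $|\tilde f'|\le h^*(s_{k+2})/s_{k+1}$, and hence
\[
[\tilde f]^{p_1}\le C\sum_{k\ge0}s_k\,h^*(s_{k+2})^{p_1}\le C\int_{B_1}|h|^{p_1}\,dx .
\]
Theorem \ref{thm.main}(b), applied to $\tilde f$, gives the first statement.

Suppose that $X$ contains all functions of $W^{1,p}_0(B_1)$ whose gradient has finite triple norm. By the first statement, $X$ contains each $h\in L^{p_1}(B_1)$ that vanishes in a half ball. Since $X$ is a vector space, $L^{p_1}(B_1)\subset X$. Conversely, if $L^{p_1}(B_1)\subset X$, then by Theorem \ref{thm.main}(a) $X$ contains the larger class defined by the Morrey norm.
\end{proof}

\subsection{Proof of Proposition \ref{prop.m}: The distribution function of the cones}

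\begin{proof}[Proof of Proposition \ref{prop.m}]
Since $\{v>0\}=B_1$, we have $m(0)=\omega$. Let $0\le t<t'$. At each point, $v$ agrees with $v_0$ or with some $v_z$. Thus $\{t<v\le t'\}$ is contained in the union of the corresponding sets for these functions, which are annuli or balls. It follows that
\[
m(t)-m(t')\le n\omega\int_t^{t'}\Big((1-\tau)_+^{n-1}+\sum_{k\ge K}N_kr_k^n\,(k-\tau)_+^{n-1}\Big)\,d\tau .
\]
By \eqref{eq.N}, the sum is at most $C2^{-\tau}\sum_{k>\tau}2^{-(k-\tau)}(k-\tau)^{n-1}\le C2^{-\tau}$. Hence $m$ is Lipschitz and $|m'(t)|\le C2^{-t}$. Since $m(t)\to0$ as $t\to\infty$, we also get $m(t)\le C2^{-t}$.

For the lower bound, let $k:=\max\{K,\lceil t\rceil+1\}$. Then $v>k-1\ge t$ in each of the disjoint balls $B_{r_k}(z)$, $z\in Z_k$. By \eqref{eq.N}, $m(t)\ge\omega N_kr_k^n\ge\omega2^{-k}\ge c\,2^{-t}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.triple}: Estimate of the ``triple norm''}

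We first estimate a single bump, and then add all of them. Let
\[
g:=f\circ m,\qquad u_0:=g\circ v_0,\qquad u_z:=g\circ v_z\quad\text{for }z\in Z.
\]
The function $g$ is non-decreasing and $g(0)=0$. Therefore $u=\max\{u_0,u_z\}$ in $B^z$, and $u=u_0$ outside the union of these balls.

\begin{lemma}\label{lem.bump}
The functions $u_0$ and $u_z$ belong to $W^{1,p}_0(B_1)$. We have $\tri{\nabla u_0}\le C$ and, for $z\in Z_k$,
\[
\tri{\nabla u_z}\le C\qquad\text{and}\qquad\int_{\R^n}|\nabla u_z|^p\,dx\le C\,r_k^{n-\lambda}.
\]
\end{lemma}

\begin{proof}
Since $m$ is monotone and Lipschitz, $g$ is absolutely continuous on compact subsets of $[0,\infty)$. Moreover $g'=f'(m)\,m'$ almost everywhere, where the product is read as $0$ when $m'=0$. By Proposition \ref{prop.m} there is a constant $L$ such that, for every integer $j\ge0$, the interval $[m(j+1),m(j)]$ is covered by the $I_i$ with $i\ge0$ and $|i-j|\le L$. The bound for $m'$ and the change of variables $s=m(t)$ give
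\begin{equation}\label{eq.g}
\int_j^{j+1}|g'|^p\,dt\le C\,2^{-j(p-1)}\int_{m(j+1)}^{m(j)}|f'|^p\,ds\le C\,2^{jp/p_1}\sum_{|i-j|\le L}e_i .
\end{equation}
Here we used that $\int_{I_i}|f'|^p\le C2^{i(p-p/\lambda)}e_i$.

In particular $g\in W^{1,p}(0,k)$ for every $k$. Since $g(0)=0$, the functions $u_0$ and $u_z$, which are radial about $0$ and $z$, belong to $W^{1,p}_0(B_1)$. By \eqref{eq.radial} and \eqref{eq.g} with $j=0$, and since $e_i\le1$, we have $\tri{\nabla u_0}^p\le C\int_0^1|g'|^p\le C$.

Let now $z\in Z_k$ and $0\le j<k$. We insert the last inequality of \eqref{eq.b} in \eqref{eq.g}. Since $(2^kb_k)^{p/p_1}=r_k^{p-\lambda}$, we find
\[
\int_j^{j+1}|g'|^p\,dt\le C\,(k-j)^2\,2^{jp/p_1}\,b_k^{p/p_1}=C\,(k-j)^2\,2^{-(k-j)p/p_1}\,r_k^{p-\lambda}.
\]
The radial profile of $u_z$ is $\psi(\rho)=g\big((k-\rho/r_k)_+\big)$. For $\theta\in\{\lambda,n\}$ we deduce that
\[
\begin{split}
\int_0^\infty|\psi'(\rho)|^p\rho^{\theta-1}\,d\rho&=r_k^{\theta-p}\int_0^k|g'(t)|^p(k-t)^{\theta-1}\,dt\\
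&\le C\,r_k^{\theta-\lambda}\sum_{i=1}^\infty i^{\theta+1}\,2^{-ip/p_1}\le C\,r_k^{\theta-\lambda}.
\end{split}
\]
The case $\theta=n$ is the bound for the energy. The case $\theta=\lambda$ and \eqref{eq.radial} give the bound for the triple norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.triple}]
We have $u=u_0+\sum_{z\in Z}(u_z-u_0)_+$, and the terms of the sum are supported in the disjoint balls $B^z$. By Lemma \ref{lem.bump}, \eqref{eq.N}, and \eqref{eq.b},
\[
\sum_{z\in Z}\int_{B^z}\big(|\nabla u_0|^p+|\nabla u_z|^p\big)\,dx\le C+C\sum_{k\ge K}N_kr_k^{n-\lambda}\le C .
\]
Hence the series converges in $W^{1,p}_0(B_1)$, and $u$ belongs to this space. In addition,
\[
|\nabla u|^p\le|\nabla u_0|^p+\sum_{z\in Z}|\nabla u_z|^p\qquad\text{almost everywhere.}
\]

Fix $y\in\R^n$ and integrate this inequality against $|x-y|^{\lambda-n}$. The point $y$ lies in at most one of the balls $B^z$. By Lemma \ref{lem.bump}, the corresponding term and the term of $u_0$ contribute at most $C$.

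For all other $z$, say $z\in Z_k$, we have $|z-y|\ge d_k/2$. Since $u_z$ vanishes outside $B_{d_k/4}(z)$, we have $|x-y|\ge|z-y|/2$ in its support. Using Lemma \ref{lem.bump}, then \eqref{eq.grid}, and then \eqref{eq.N}, we obtain
\[
\begin{split}
\sum_{z\in Z_k,\ y\notin B^z}\int_{\R^n}|\nabla u_z|^p\,|x-y|^{\lambda-n}\,dx
&\le C\,r_k^{n-\lambda}\sum_{z\in Z_k,\ |z-y|\ge d_k/2}|z-y|^{\lambda-n}\\
&\le C\,r_k^{n-\lambda}N_k\,R_k^{\lambda-n}\le C\,b_k\,R_k^{\lambda-n}.
\end{split}
\]
By \eqref{eq.R}, the sum of these quantities over $k\ge K$ is bounded by a constant independent of $y$. Thus $\tri{\nabla u}\le C$.
\end{proof}

\end{document}
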